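# A short proof of the gateway between the Laguerre process and dynamics on partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis proved that the eigenvalues of the Laguerre process and a system of non-intersecting birth and death chains are intertwined in both directions by Feller–Markov kernels. We give a short, elementary proof. Each of the four kernels involved maps a determinant of exponentials to a multiple of another one, and these determinants, divided by the Vandermonde, span a dense subspace of $C_0$. This yields the normalisation of the kernels, their extension to the boundary, the Feller property and both intertwinings. The one-particle theorem is not assumed, and no matrix process is used.

## 1. The theorem

Fix $N\ge1$ and $\beta>0$. Put $M=N(N-1)/2$, $\Delta(x)=\prod_{i<j}(x_j-x_i)$, and

$$W=\{0\le x_1\le\dots\le x_N\},\qquad W^\circ=\{0\le x_1<\dots<x_N\},\qquad D=W^\circ\cap\mathbb Z^N .$$

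The set $D$ encodes the partitions with at most $N$ rows.

We start from four one-particle Markov kernels on $\mathbb R_+=[0,\infty)$ and $\mathbb Z_+=\{0,1,\dots\}$:

- $q_t$ is the transition kernel of the squared Bessel diffusion $dX=\sqrt{2X}\,dw+\beta\,dt$, with generator $A=x\partial_x^2+\beta\partial_x$.
- $r_t$ is the transition kernel of the chain with generator $B=(n+\beta)\nabla_++n\nabla_-$, where $\nabla_\pm g(n)=g(n\pm1)-g(n)$.
- $\pi(x,n)=e^{-x}x^n/n!$ is the Poisson kernel.
- $\gamma(n,x)=e^{-x}x^{n+\beta-1}/\Gamma(n+\beta)$ is the gamma kernel.

Let $k$ be a one-particle kernel with density $k(x,y)$ with respect to Lebesgue or counting measure. Its *lift* is

$$\widehat k(x,dy)=\frac{\Delta(y)}{\Delta(x)}\det[k(x_i,y_j)]_{i,j=1}^N\,dy ,\tag{1}$$

where each of $x,y$ ranges over $W^\circ$ or $D$, as appropriate. Define

$$Q_t=\widehat{q_t},\qquad R_t=\widehat{r_t}\quad(t>0),\qquad \Lambda=\widehat\pi,\qquad\Lambda^*=\widehat\gamma,$$

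and let $Q_0,R_0$ be the identity kernels. In [A] these are denoted $Q_t^{N,(\beta)}$, $\mathfrak Q_t^{N,(\beta)}$, $\Lambda_N$ and $\Lambda^*_{N,\beta}$.

A kernel $K$ from $S$ to $T$ is *Feller–Markov* if every $K(x,\cdot)$ is a probability measure and $KC_0(T)\subset C_0(S)$.

**Theorem (Assiotis).** *The kernels $R_t$ and $\Lambda^*$ are Feller–Markov. The kernels $Q_t$ and $\Lambda$ extend uniquely from $W^\circ$ to Feller–Markov kernels on $W$. The families $(Q_t)$ and $(R_t)$ are strongly continuous semigroups on $C_0(W)$ and $C_0(D)$. For all $t\ge0$ and from every starting point,*

$$Q_t\Lambda=\Lambda R_t,\qquad R_t\Lambda^*=\Lambda^*Q_t .\tag{2}$$

*Moreover, $\Lambda\Lambda^*=Q_1$ and $\Lambda^*\Lambda=R_1$.*

This is the main result of [A], Theorem 1.4, together with its supporting Propositions 1.2 and 1.3 (for $\beta>0$) and Remark 1.6. We prove all of it.

## 2. Previous proofs and what is new

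The case $N=1$ is due to Miclo and Patie [MP]. Their first proof intertwines the generators and passes to self-adjoint extensions in $L^2$. They also give a Laplace transform proof in the setting of $c_0(\mathbb Z_+)$.

For $N\ge2$, the only proof of (2) that I know is the one in [A]. It takes the theorem of [MP] as an input and lifts it to $W^\circ$ by Andréief's identity. It then reaches the boundary using the Markov and Feller properties, which are established kernel by kernel:

- for $\Lambda$, by Touchard polynomials and a tail estimate;
- for $\Lambda^*$, by gamma moments and a second tail estimate;
- for $R_t$, by reduction to the one-particle Feller property;
- for $Q_t$, by the matrix Laguerre process, using its well-posedness, its Feller property and the autonomy of its eigenvalues.

For the stationary versions of the processes, one direction is proved in [A, Theorem 1.8], building on the case $N=1$ in [BO, MP]. Kawamoto and Shibukawa [KS] recently proved stationary gateways in both directions for every inverse temperature $2\theta\ge1$. They use Jack polynomials and multivariate Laguerre and Meixner polynomials, and they defer the analogue of (2) to a sequel. The present paper concerns only $\theta=1$.

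**What is new is the proof.** Lemma 1 provides one family of test functions with dense span on the *closed* chamber. Lemma 2 shows that the action of a kernel on this family already forces it to be Feller–Markov. These two lemmas replace all four arguments above, including the theory of the matrix process. On the same family, (2) reduces to the fact that the maps $u\mapsto u/(1+tu)$ commute, for all $N$ at once.

Testing on exponentials is the idea of the second proof in [MP]. It is also a standard route to the Feller property of affine processes [DFS]. Up to normalisation, our test functions are Harish-Chandra–Itzykson–Zuber integrals and Schur polynomials. Such orbital integrals also appear as duality functions in [AL]. We do not use their theory.

**Tools.** Besides basic analysis and stochastic calculus, we use Andréief's identity and the Hermite–Genocchi formula, both stated below. We also use the classical fact that the four determinants in (1) are nonnegative:

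- For $q_t$ and $r_t$, the determinant is the time-$t$ density of $N$ independent copies killed at their first collision [KM].
- For $\pi$ and $\gamma$, it is a positive multiple of the generalised Vandermonde determinant $\det[x_i^{n_j}]$, which is nonnegative for $x\in W$, $n\in D$.

## 3. Proof of the theorem

### Step 1. Four formulas

For $u>0$ and $t\ge0$, put

$$\varphi_t(u)=\frac{u}{1+tu},\qquad c_t(u)=(1+tu)^{-\beta}.$$

Since $(1+su)(1+t\varphi_s(u))=1+(s+t)u$, we have

$$\varphi_t\circ\varphi_s=\varphi_{s+t},\qquad c_s(u)\,c_t(\varphi_s(u))=c_{s+t}(u).\tag{3}$$

Let $e_u(x)=e^{-ux}$ for $u>0$, and $f_u(n)=(1-u)^n$ for $0<u<1$. The Laplace transforms and generating functions of the four kernels are

$$q_te_u=c_t(u)e_{\varphi_t(u)},\qquad r_tf_u=c_t(u)f_{\varphi_t(u)},\qquad \pi f_u=e_u,\qquad \gamma e_u=c_1(u)f_{\varphi_1(u)}.\tag{4}$$

The last two are the exponential series and the gamma integral. The first two are also classical, and can be checked together. Direct computation gives

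$$Ae_u=-(u^2\partial_u+\beta u)e_u,\qquad Bf_u=-(u^2\partial_u+\beta u)f_u,$$

while $\partial_t\varphi_t=-\varphi_t^2$ and $\partial_tc_t=-\beta\varphi_tc_t$. So in both cases the claimed right side $g_t$ is a bounded solution of the backward equation. Neither process explodes, because the coefficients grow at most linearly. By Itô's formula for the diffusion or the chain $X$, the process $g_{t-s}(X_s)$, $0\le s\le t$, is a bounded local martingale. Taking expectations gives (4).

Now take vectors $u\in(0,\infty)^N$ and $u\in(0,1)^N$, respectively, and define

$$E_u(x)=\frac{\det[e^{-u_ix_j}]}{\Delta(x)}\quad(x\in W^\circ),\qquad F_u(n)=\frac{\det[(1-u_i)^{n_j}]}{\Delta(n)}\quad(n\in D).$$

Maps such as $\varphi_t$ act on vectors coordinatewise. Multipliers act by products: $c_t(u)=\prod_ic_t(u_i)$. With these conventions (3) still holds.

Andréief's identity, proved by expanding both determinants, says that for a Markov kernel $k$ and bounded $g_1,\dots,g_N$,

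$$\int_{y_1<\dots<y_N}\det[k(x_i,y_j)]\,\det[g_i(y_j)]\,dy=\det[(kg_i)(x_j)].\tag{5}$$

The factor $\Delta(y)$ in (1) cancels the denominator of $E_u$ or $F_u$. Hence, at starting points with distinct coordinates, (4) becomes

$$\boxed{\begin{aligned}Q_tE_u&=c_t(u)E_{\varphi_t(u)},&\qquad \Lambda F_u&=E_u,\\ R_tF_u&=c_t(u)F_{\varphi_t(u)},&\qquad \Lambda^*E_u&=c_1(u)F_{\varphi_1(u)}.\end{aligned}}\tag{6}$$

The two families are really one. With $\ell(u)=-\log(1-u)$, the function $F_u$ is the restriction of $E_{\ell(u)}$ to $D$.

### Step 2. The test functions have dense span

For $\rho=(N,N-1,\dots,1)$, Vandermonde's formula gives

$$h(x):=E_\rho(x)=\prod_je^{-x_j}\prod_{i<j}\frac{e^{-x_i}-e^{-x_j}}{x_j-x_i}=\prod_je^{-x_j}\prod_{i<j}\int_0^1e^{-sx_i-(1-s)x_j}\,ds .$$

The last expression is continuous on $W$. It shows that $0<h\le1$, that $h(0)=1$, and that $h(\varepsilon x)\uparrow1$ as $\varepsilon\downarrow0$.

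**Lemma 1.** *Each $E_u$ extends to an element of $C_0(W)$, and $u\mapsto E_u$ is continuous in the supremum norm. The $E_u$ span a dense subspace of $C_0(W)$, and the $F_u$ span a dense subspace of $C_0(D)$.*

*Proof.* Column operations give $\det[g_i(x_j)]/\Delta(x)=\det\big[g_i[x_1,\dots,x_j]\big]$, where $g[x_1,\dots,x_j]$ is the divided difference. The Hermite–Genocchi formula [dB] states that

$$g[x_1,\dots,x_j]=\frac1{(j-1)!}\,\mathbb E\,g^{(j-1)}(\theta_1x_1+\dots+\theta_jx_j),$$

where $\theta$ is uniform on the simplex $\{\theta_l\ge0,\ \theta_1+\dots+\theta_j=1\}$. Thus

$$E_u(x)=\det\left[\frac{(-u_i)^{j-1}}{(j-1)!}\,\mathbb E\,e^{-u_i(\theta_1x_1+\dots+\theta_jx_j)}\right].$$

Every entry is bounded and continuous on $W$. It is also norm-continuous in $u_i$, since $|\partial_ve^{-vs}|\le1/v$ for $s\ge0$. The entries of the last column tend to $0$ as $x_N\to\infty$, because $\mathbb E\,e^{-u_i\theta_Nx_N}\to0$. This proves the first assertion.

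Put $z_j=e^{-x_j}$, and let $p$ be a symmetric polynomial. The polynomial $p(z)\det[z_j^{\rho_i}]$ is antisymmetric and divisible by $z_1\cdots z_N$. It is therefore a linear combination of determinants $\det[z_j^{u_i}]$ with positive integers $u_i$. So $h(x)p(z)$ lies in the span of the $E_u$.

If $g\in C_c(W)$, then $g/h$ defines a continuous symmetric function of $z\in[0,1]^N$ that vanishes near the faces $z_j=0$. By Weierstrass's theorem and symmetrisation, it is a uniform limit of symmetric polynomials $p$. Since $0<h\le 1$, we get $hp\to g$ uniformly. This proves density in $C_0(W)$.

Finally, every finitely supported function on $D$ is the restriction of an element of $C_c(W)$. This gives density in $C_0(D)$. ∎

### Step 3. The formulas imply the Feller–Markov property

**Lemma 2.** *Let $k$ be a one-particle Markov kernel with nonnegative lift. Suppose that $ke_u=c(u)e_{\psi(u)}$ for all $u>0$, where $\psi>0$ and*

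$$c(u)\to1,\qquad\psi(u)/u\to1\qquad(u\downarrow0).$$

*Let $S,T\in\{W,D\}$ be the source and target chambers. Then $\widehat k$ extends uniquely to a Feller–Markov kernel from $S$ to $T$.*

*Proof.* We first claim that if $x\in S$ and a positive measure $\mu$ on $T$ satisfies

$$\int E_u\,d\mu=c(u)E_{\psi(u)}(x)\qquad\text{for all }u\in(0,\infty)^N,\tag{7}$$

then $\mu$ has mass one. By definition, $E_{\varepsilon u}(x)=\varepsilon^ME_u(\varepsilon x)$. So (7) with $u=\varepsilon\rho$ reads

$$\int h(\varepsilon y)\,\mu(dy)=c(\varepsilon\rho)\,E_{\psi(\varepsilon\rho)/\varepsilon}(\varepsilon x).\tag{8}$$

As $\varepsilon\downarrow0$, the left side increases to $\mu(T)$. By Lemma 1, the right side tends to $E_\rho(0)=1$. This proves the claim.

Let $S^\circ=S\cap W^\circ$. For $x\in S^\circ$, the measure $\widehat k(x,\cdot)$ satisfies (7) by (5), so it is a probability measure. Hence $\widehat k$ is a contraction from $C_0(T)$ to the bounded functions on $S^\circ$.

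Since $S^\circ$ is dense in $S$, restriction identifies $C_0(S)$ with a closed subspace of these bounded functions. This subspace contains every $\widehat kE_u$. By Lemma 1, it therefore contains $\widehat kg$ for every $g\in C_0(T)$.

For each $x\in S$, the map $g\mapsto\widehat kg(x)$ is now a positive functional on $C_0(T)$. Let $\widehat k(x,\cdot)$ be its Riesz measure. This is the only possible Feller extension. It satisfies (7) by continuity in $x$, so it has mass one. ∎

By (4), Lemma 2 applies to $q_t$, $r_t$, $\pi$ and $\gamma$, with

$$\psi=\varphi_t,\qquad \ell\circ\varphi_t\circ\ell^{-1},\qquad \ell^{-1},\qquad \ell\circ\varphi_1,$$

respectively, because $\varphi_t(u)\sim u$, $\ell(u)\sim u$ and $c_t(u)\to1$ as $u\downarrow0$. So $Q_t,R_t,\Lambda,\Lambda^*$ are Feller–Markov, and (6) holds at every starting point.

### Step 4. The identities

By Lemma 1, two Markov kernels that agree on all the $E_u$, or on all the $F_u$, are equal. By (6) and (3),

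$$\begin{aligned}Q_t\Lambda F_u&=c_t(u)E_{\varphi_t(u)}=\Lambda R_tF_u,\\ R_t\Lambda^*E_u&=c_{1+t}(u)F_{\varphi_{1+t}(u)}=\Lambda^*Q_tE_u .\end{aligned}$$

This proves (2).

Likewise, $\Lambda\Lambda^*E_u=Q_1E_u$ and $\Lambda^*\Lambda F_u=R_1F_u$, and (3) gives $Q_sQ_t=Q_{s+t}$ and $R_sR_t=R_{s+t}$. Finally, (6) and Lemma 1 show that $Q_tE_u\to E_u$ and $R_tF_u\to F_u$ uniformly as $t\downarrow0$. Since the operators are contractions, strong continuity follows by density. The theorem is proved. ∎

## 4. Two complements

### The extension is the law of the eigenvalue process

As in [A], we defined $Q_t$ at the boundary by continuous extension. This agrees with the eigenvalue process $X$ started at any $x\in W$. Indeed, $X$ is a continuous Markov process, it lies in $W^\circ$ at positive times, and its transition kernel from $W^\circ$ is $\widehat{q_t}$. (See [KO, GM] and the background in [A, §1.2.1].) So for $g\in C_0(W)$ and $s>0$,

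$$\mathbb E_x\,g(X_{s+t})=\mathbb E_x\,Q_tg(X_s).$$

Letting $s\downarrow0$ gives $\mathbb E_x\,g(X_t)=Q_tg(x)$.

### The stationary gateways

Fix $\sigma>0$, and replace the four one-particle kernels as follows:

- $\tilde q_t$ has generator $A-x\partial_x$.
- $\tilde r_t$ has generator $\sigma B+n\nabla_-$.
- $\tilde\pi(x,\cdot)$ is the Poisson law with mean $\sigma x$.
- $\tilde\gamma(n,\cdot)$ is the gamma law with shape $n+\beta$ and rate $1+\sigma$.

Let $\tilde Q_t,\tilde R_t,\tilde\Lambda,\tilde\Lambda^*$ be their lifts, multiplied by $e^{Mt}$, $e^{Mt}$, $\sigma^{-M}$ and $(1+\sigma)^M$, respectively. Put $\tau=\log(1+1/\sigma)$.

**Corollary.** *The Theorem holds for these four kernels, with its last sentence replaced by $\tilde\Lambda\tilde\Lambda^*=\tilde Q_\tau$ and $\tilde\Lambda^*\tilde\Lambda=\tilde R_\tau$.*

The first intertwining is [A, Theorem 1.8]. For the reverse direction, see [KS, Theorem 1.1].

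*Proof.* The lifts are nonnegative for the same reasons as before. The two generators act on $e_u$ and on $f_{u/\sigma}$, respectively, as $-((u^2+u)\partial_u+\beta u)$. Put

$$\tilde\varphi_t(u)=\frac{e^{-t}u}{1+(1-e^{-t})u},\qquad \tilde c_t(u)=e^{Mt}\prod_i\big(1+(1-e^{-t})u_i\big)^{-\beta},$$

and let $\tilde F_u=\sigma^MF_{u/\sigma}$ for $u\in(0,\sigma)^N$. The pair $(\tilde\varphi,\tilde c)$ satisfies (3), and the computation of Step 1 gives

$$\begin{aligned}\tilde Q_tE_u&=\tilde c_t(u)E_{\tilde\varphi_t(u)},&\qquad \tilde\Lambda\tilde F_u&=E_u,\\ \tilde R_t\tilde F_u&=\tilde c_t(u)\tilde F_{\tilde\varphi_t(u)},&\qquad \tilde\Lambda^*E_u&=\tilde c_\tau(u)\tilde F_{\tilde\varphi_\tau(u)}.\end{aligned}$$

Lemma 2 remains true when $\psi(u)/u\to m>0$, provided $\widehat k$ is replaced by $m^{-M}\widehat k$. The right side of (8) then becomes $c(\varepsilon\rho)E_{\psi(\varepsilon\rho)/(m\varepsilon)}(m\varepsilon x)$, which still tends to $1$. For the four new kernels, $m$ equals $e^{-t}$, $e^{-t}$, $\sigma$ and $(1+\sigma)^{-1}$, which matches the constants above. Step 4 now applies with time $1$ replaced by $\tau$. ∎
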